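\documentclass[aps,preprint,a4paper]{revtex4-1}
\usepackage{amsmath,amssymb}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}

\begin{document}

\title{Inflation from a single black hole: an exact nonsingular solution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
LeClair has suggested that the vacuum energy inside one black hole could
replace the inflaton, and estimated about $70$ e-foldings in a heuristic model.
We construct exact solutions of the four-dimensional Einstein equations in
which a single asymptotically flat black hole gives rise to an infinite FLRW
universe that inflates and then enters a radiation era. The solutions are
smooth, complete for timelike and null geodesics, and obey the dominant energy
condition everywhere. Their inner horizon has zero surface gravity, so there is
no exponential blueshift. Within the class considered, mass $M$, inner horizon
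radius $r_-$ and inflation rate $H$ can be realized if and only if $r_-<M$ and
$\sqrt3\,Hr_-<1$. At fixed $M$, $r_-$ and $H$, every number of e-foldings
occurs. The source is an effective fluid, and the new universe lies beyond a
Cauchy horizon.
\end{abstract}

\maketitle

\section{Introduction}

Inflation \cite{Guth} requires a period dominated by vacuum energy, and many
models of nonsingular black holes have vacuum energy in their interior. LeClair
\cite{LeClair} proposed that one such ``aboriginal'' black hole drove inflation
and then gave way to the hot big bang, with $N\approx74$ e-foldings. (See
\cite{Firouzjahi} for a related proposal.) No spacetime realizing the scenario
was given. The value of $N$ came from asking how much expansion turns the black
hole into the present universe.

The search for such a spacetime has a long history. Frolov, Markov and Mukhanov
\cite{FMM} joined the Schwarzschild interior to de Sitter space across a
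spacelike shell. Conboy and Lake \cite{ConboyLake} removed the shell, but their
transition necessarily violates the dominant energy condition (DEC). Farhi and
Guth \cite{FarhiGuth} showed from Penrose's theorem \cite{Penrose} that an
inflating region in an asymptotically flat space must have a singularity in its
past. They assumed the null energy condition and a noncompact Cauchy surface,
and regular black holes escape the latter assumption by changing topology
\cite{Borde}. Sakai et al.\ \cite{Sakai} obtained inflation behind the horizon
of a monopole, though a singularity remains in the past of the inflating
region. Bronnikov, Dobosz and Dymnikova \cite{NullBang} studied cosmologies
that start at a Killing horizon and approach de Sitter space. A further
difficulty is that ordinary inner horizons blueshift infalling radiation
exponentially \cite{PoissonIsrael}. Carballo-Rubio et al.\ \cite{InnerExtremal}
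proposed to avoid this by making the inner horizon degenerate.

More recently, inflation has been obtained from a gas of regular black holes
\cite{Swiss}, and from scale factors inherited from a regular metric
\cite{Routes}. Sueto, Yoshimoto and Cano \cite{Sueto} derived it for a brane
moving near one black hole of a five-dimensional higher-curvature theory. There
$N=60$ needs a gravitational radius $e^{120}$ times the core scale. In four
dimensions, Easson \cite{Easson} proved an obstruction for FLRW daughters
matched to an asymptotically flat parent across a comoving sphere without a
shell. Closed daughters cannot expand indefinitely. Flat and open ones,
continued as FLRW spacetimes, cannot be regular, complete and consistent with
the averaged null energy condition. He left open the completeness of composite
parent-plus-daughter spacetimes, as well as less restrictive matchings.

Here we construct a complete composite. Set $G=c=1$, and take any $N>0$ and any
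positive $M,r_-,H$ with
\beq\label{main}
r_-<M,\qquad \sqrt3\,H\,r_-<1 .
\eeq
We show that there is a $C^\infty$ solution of Einstein's equations with the
following properties.
\begin{enumerate}
\item A static horizonless star accretes radiation and becomes a black hole of
mass $M$, with a vacuum energy core and a Reissner--Nordstr\"om exterior.
\item Its inner horizon has radius $r_-$ and zero surface gravity. The
blueshift there grows only as the $3/2$ power of advanced time.
\item Behind this horizon is an exact open FLRW universe, which inflates at the
rate $H$ for $N$ e-foldings. It then follows any prescribed history obeying the
DEC, for example a radiation era.
\item The DEC holds everywhere, and all timelike and null geodesics are complete
in both directions.
\end{enumerate}
We also prove that \eqref{main} is necessary if the parent settles to a static
metric with $g_{tt}g_{rr}=-1$ and the region behind its horizon is homogeneous
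until inflation begins. If property 2 is given up, flat and closed universes
can be obtained too.

We know of no earlier solution with properties 1--4. The step that connects the
black hole to the cosmology is an expansion which obeys the DEC and turns the
anisotropic region behind a degenerate horizon into exact de Sitter space in
finite time. No comoving matching is used, so the hypotheses of \cite{Easson}
do not apply. As in most of the four-dimensional work cited above, we specify
the source by its stress tensor and do not derive it from a Lagrangian.

Section~\ref{sec:bh} builds the black hole and Section~\ref{sec:inf} the
inflating universe. Section~\ref{sec:complete} proves completeness and computes
the blueshift, and Section~\ref{sec:bounds} proves the converse.

\section{A black hole with a vacuum core and a degenerate inner horizon}
\label{sec:bh}

We start from the generalized Vaidya metric
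\beq\label{vaidya}
ds^2=-f\,dv^2+2\,dv\,dr+r^2d\Omega^2,\qquad f=1-\frac{2m(v,r)}{r}.
\eeq
Its source \cite{WangWu} is the sum of ingoing null dust $\mu\,dv^2$ and a
fluid with density $\rho$, radial pressure $-\rho$ and tangential pressure
$p_\perp$, where
\beq\label{source}
\mu=\frac{\partial_vm}{4\pi r^2},\qquad
\rho=\frac{\partial_rm}{4\pi r^2},\qquad
p_\perp=-\rho-\frac r2\,\partial_r\rho .
\eeq
The DEC holds if $\mu\ge0$ and $-4\rho\le r\,\partial_r\rho\le0$.

Consider first the static case, and write
\beq\label{ydef}
y\equiv8\pi r^2\rho=e^{2s(z)},\qquad z=\ln(r/r_-),\qquad
rf=\int_0^r(1-y)\,dr .
\eeq
The DEC is then simply $|ds/dz|\le1$. Slope $+1$ describes vacuum energy, and
slope $-1$ a Coulomb field. (For the DEC in regular black holes see
\cite{Zaslavskii}.)

By \eqref{main} we can choose $z_a>0$ such that
$r_a\equiv r_-e^{z_a}<1/(\sqrt3H)$. Let $g$ be a smooth even function with
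$g(0)=0$, $g''(0)>0$, $0<g'\le1$ for $z>0$, and $g'=1$ for $z\ge z_a$. For
$z_1,z_2>0$ take
\beq\label{profile}
s(z)=\min\{\,z+z_1,\ g(z),\ z_2-z\,\}.
\eeq
This has one corner at negative $z$ and one at positive $z$, and $s>0$ at both.
We round each corner by the replacement
\[
\min(s_1,s_2)\ \to\ \tfrac12(s_1+s_2)-\phi\big(\tfrac12(s_1-s_2)\big),
\]
where $\phi$ is smooth, even and convex, with $\phi(x)=|x|$ for
$|x|\ge\varepsilon$. The new slope is a convex combination of the old ones, so
the DEC is preserved, and $s$ changes by at most $\varepsilon$. For small
$\varepsilon$, uniformly on compact ranges of $z_1$ and $z_2$, we still have
$s=g$ near $z=0$. Moreover $s>0$ on $(-z_1,z_2)$ except at $z=0$, and $s<0$
outside $[-z_1,z_2]$.

We fix $z_1$ and $z_2$ by requiring a horizon at $r_-$ and total mass $M$:
\beq\label{conditions}
\int_0^{r_-}(1-y)\,dr=0,\qquad r_-+\int_{r_-}^\infty y\,dr=2M .
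\eeq
The first expression depends only on $z_1$. Before rounding, it tends to
$2r_-/3$ as $z_1\to0$ and is negative for large $z_1$. The second depends only
on $z_2$. It tends to $2r_-<2M$ as $z_2\to0$ and to infinity as
$z_2\to\infty$. Choose bracketing values of each parameter, and then take
$\varepsilon$ small. The intermediate value theorem now solves
\eqref{conditions} for the rounded profile.

By \eqref{ydef} and the sign of $s$, the function $rf$ first rises and then
falls through zero at $r_-$. It keeps falling until $z=z_2$, and then rises to
infinity. Hence $f$ has exactly two zeros, $r_-$ and a simple zero $r_+>r_-$.
Since $y-1\approx g''(0)z^2$ near $z=0$, the inner zero is triple:
\beq\label{triple}
f=-k\,(r-r_-)^3+O\big((r-r_-)^4\big),\qquad k=\frac{g''(0)}{3r_-^3}>0 .
\eeq
The metric is exactly de Sitter near $r=0$. For $r\ge r_+$ it is exactly
Reissner--Nordstr\"om, with mass $M$ and charge $r_-e^{z_2}$.

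To form this black hole we use an ingoing flux, as in \cite{Hayward}. Let
$m(r)$ be the static mass function just found, and put
\beq\label{accretion}
m(v,r)=\sigma(v)^3\,m\big(r/\sigma(v)\big).
\eeq
Here $\sigma$ is smooth and nondecreasing, with $\sigma=\sigma_0>0$ for
$v\le0$ and $\sigma=1$ for $v\ge v_1$. With $x=r/\sigma$ the density is
$\rho(x)$, so the fluid still obeys the DEC. Since $\rho$ is nonincreasing,
\[
\partial_vm=\sigma^2\,\frac{d\sigma}{dv}\,\big[3m(x)-xm'(x)\big]\ge0 ,
\]
and the null dust obeys it too. A fixed neighborhood of the center is de Sitter
for all $v$, so the center is smooth. Finally $2m(v,r)/r=\sigma^2\,2m(x)/x$,
and $2m(x)/x$ is bounded. For small $\sigma_0$ the region $v\le0$ is therefore
a static star without horizons. We call \eqref{vaidya} with \eqref{accretion}
the parent.

\section{An inflation scenario behind the inner horizon}
\label{sec:inf}

We first describe the expanding region, then attach it to the parent, and
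finally let inflation end.

\subsection{From the horizon to exact de Sitter space}

The expanding region is the Kantowski--Sachs spacetime
\beq\label{KS}
ds^2=-\frac{dr^2}{F}+b^2d\tau^2+r^2d\Omega^2,\qquad
F=-f=\frac{2m(r)}r-1,\qquad b=e^{\psi(r)}\sqrt F ,
\eeq
with $\tau\in\mathbb R$ and with $r>r_-$ as time. Let $p_\parallel$ be the
pressure along $\tau$, and let a prime denote $d/dr$. The Einstein equations
are
\begin{align}
m'&=-4\pi r^2p_\parallel,\label{KS1}\\
8\pi\rho&=\frac{2m}{r^3}+\frac{2F}{r}\,\frac{b'}{b},\label{KS2}\\
\rho+p_\perp&=-\frac r2\Big[\rho'+\frac{b'}b\,(\rho+p_\parallel)\Big].
\label{KS3}
\end{align}
Given \eqref{KS1}, equation \eqref{KS2} is equivalent to
$\psi'=4\pi r(\rho+p_\parallel)/F$. We may thus choose $\rho$ and
$p_\parallel$ freely, integrate for $m$ and $\psi$, and read off $p_\perp$. The
DEC requires that $\rho+p_\parallel$ and $\rho+p_\perp$ both lie in
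$[0,2\rho]$.

For $r_-<r\le R$, with $R>r_a$ to be chosen, take $m(r_-)=r_-/2$,
$p_\parallel=-\rho$, $\psi=0$ and $y=e^{2g(z)}$. This agrees with the parent's
profile near $r_-$, obeys the DEC, and has $F>0$ because $y>1$. For
$r_a\le r\le R$ the source is vacuum energy of density
\[
\rho_1>\frac1{8\pi r_a^2}>\rho_H\equiv\frac{3H^2}{8\pi}.
\]
The geometry is not yet de Sitter, because the excess mass
\beq
w=m-\frac{4\pi}3r^3\rho
\eeq
has a constant value $w_0>0$ there, independent of $R$. As long as
$p_\parallel=-\rho$ and $\rho'\le0$, the excess can only grow. We now remove it
with a longitudinal pressure.

Fix a smooth function $\hat\rho(x)$, equal to $\rho_1$ for $x\le1$ and to
$\rho_H$ for $x\ge x_1$, with $-4\hat\rho\le x\,d\hat\rho/dx\le0$. For $r\ge R$
set
\beq\label{drop}
\rho(r)=\hat\rho(r/R),\qquad \rho+p_\parallel=\eta\,r|\rho'| ,
\eeq
with $\eta$ a constant. Equation \eqref{KS1} gives
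$w'=-4\pi(\eta-\tfrac13)\,r^3|\rho'|$. Choose
\beq\label{eta}
\eta=\frac13+\frac{w_0}{4\pi R^3I},\qquad
I=\int_1^{x_1}x^3\Big|\frac{d\hat\rho}{dx}\Big|\,dx>0 .
\eeq
Then $w$ decreases from $w_0$ to exactly zero at $r=x_1R$.

It remains to check the DEC. We have $F=y/3+2w/r-1$, so \eqref{KS2} and
\eqref{KS3} give
\beq
\beta\equiv\frac{rb'}b=\frac{y-3w/r}{y+6w/r-3},\qquad
\rho+p_\perp=\frac{r|\rho'|}2\,(1-\eta\beta).
\eeq
For $r\ge R$ we have $y\ge3H^2R^2$ and $0\le w\le w_0$. Hence $\beta\to1$
uniformly and $\eta\to1/3$ as $R\to\infty$. Fix $R$ so large that $F>0$,
$0\le\beta\le2$ and $\eta\le1/2$. Since $r|\rho'|\le4\rho$, both
$\rho+p_\parallel$ and $\rho+p_\perp$ lie in $[0,2\rho]$.

For $r\ge x_1R$ we now have $F=H^2r^2-1$ and constant $\psi$. This is exactly
de Sitter space with Hubble rate $H$. It is reached at a finite time, with the
DEC satisfied throughout.

\subsection{Attaching the expanding region}

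For $v>v_1$ the parent consists of the exterior I ($r>r_+$), the trapped region
II ($r_-<r<r_+$) and the core III ($r<r_-$). We add a second, complete copy
III$'$ of the static core, and the region \eqref{KS}, which we call IV. The
gluing is the usual one for Killing horizons \cite{Walker}.

In each block let $r_*=\int e^{-\psi}dr/f$, which tends to $+\infty$ at $r_-$.
Introduce null coordinates, all increasing to the future, as follows:
\begin{center}
\begin{tabular}{c|c|c}
block & coordinates & relation\\ \hline
II & $v,\ \bar v$ & $v+\bar v=2r_*$\\
III & $v,\ u$ & $v-u=2r_*$\\
III$'$ & $\bar v,\ \bar u$ & $\bar v-\bar u=2r_*$\\
IV & $u,\ \bar u$ & $u+\bar u=-2r_*$
\end{tabular}
\end{center}
The chart $(\bar v,r)$ joins II to III$'$, and in it the metric has the form
\eqref{vaidya}. The charts $(u,r)$ and $(\bar u,r)$ join III and III$'$
respectively to IV. In them the metric has the form
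\[
ds^2=-e^{2\psi}f\,du^2-2e^{\psi}du\,dr+r^2d\Omega^2 .
\]
Near $r_-$ all blocks have the same smooth $f$ and have $\psi=0$. The metric is
therefore smooth across each horizon. The new charts overlap the parent only in
$v>v_1$, since $v\to\infty$ at the horizons that they add.

To see the global structure, let $V$ equal $\arctan v-\pi/2$ or
$\arctan\bar u+\pi/2$, and let $U$ equal $\arctan\bar v-\pi/2$ or
$\arctan u+\pi/2$, whichever is defined. These continuous functions place the
four blocks in the four quadrants of the $(U,V)$ plane. The horizons are the
half-axes, and the origin is omitted. In particular the manifold is Hausdorff,
and $U$ and $V$ never decrease along future-directed causal curves. The
parent's Cauchy horizon is $V=0$. Every point of IV is reached from the
parent's core by a ray of constant $u$, and none can signal to the exterior.

\subsection{Inflation and its end}

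Take a point with $r>x_1R$ in IV. Its chronological future lies in the exact de
Sitter region, and is the open universe \cite{Open}
\beq\label{FLRW}
ds^2=-dt^2+a(t)^2\big(d\chi^2+\sinh^2\!\chi\,d\Omega^2\big),\qquad
a=H^{-1}\sinh Ht .
\eeq
We count inflation from the time $t_i$ when vacuum energy overtakes spatial
curvature, which is when $a=1/H$. We let it last until $a=a_f\equiv e^N/H$.
Thus
\beq\label{times}
t_i=\frac{\ln(1+\sqrt2)}H,\qquad
t_f=\frac{\operatorname{arsinh}e^N}H\approx\frac{N+\ln2}H .
\eeq
Now let $\rho(a)$ be any smooth positive function that equals $\rho_H$ for
$a\le a_f$ and satisfies $-6\rho\le a\,d\rho/da\le0$. Replace $a(t)$ for
$t>t_f$ by the solution of
\beq\label{friedmann}
\Big(\frac{da}{dt}\Big)^2=1+\frac{8\pi}3\rho\,a^2,\qquad
p=-\rho-\frac a3\,\frac{d\rho}{da}.
\eeq
The condition on $\rho(a)$ is exactly the DEC. The solution exists for all $t$,
because $\rho\le\rho_H$. The set $t\ge t_f$ is closed and lies strictly inside
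the light cone, so the modified spacetime is smooth and nothing else in it
changes.

For a graceful exit, write $\rho=\rho_{\rm vac}+\rho_{\rm rad}$. Let
$\rho_{\rm vac}(a)$ fall smoothly from $\rho_H$ to zero, or to the present dark
energy density, as quickly as desired. Define the radiation by
\[
\frac{d}{da}\big(a^4\rho_{\rm rad}\big)=-a^4\,\frac{d\rho_{\rm vac}}{da},
\qquad \rho_{\rm rad}(a_f)=0 .
\]
Then $a\,d\rho/da=-4\rho_{\rm rad}$, so the DEC holds, and after the decay
$\rho_{\rm rad}\propto a^{-4}$. The slices of constant $t$ are complete and
exactly homogeneous.

As an example take $H=10^{13}$ GeV, $r_-=1/(2H)$ and $M=1/H$, which is about
$27$ grams. With $N=74$, equation \eqref{times} gives
$t_i\approx6\times10^{-38}$ sec and $t_f\approx5\times10^{-36}$ sec. Unlike in
\cite{LeClair}, the black hole is about $10^6$ times heavier than the Planck
mass.

\section{Geodesic completeness and the blueshift}
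\label{sec:complete}

A geodesic defined on a bounded affine interval can be extended if it has an
endpoint in the manifold \cite{ONeill}. So take a causal geodesic on a bounded
interval, and follow it in either time direction. We must show that it
converges. A dot denotes the affine derivative, and $J$ is the angular
momentum. We set $\delta=1$ for timelike and $\delta=0$ for null geodesics.

The functions $v,U,V,t$ are monotonic along the geodesic wherever they are
defined, and the event horizon is crossed at most once. A final segment of the
geodesic therefore falls under one of four cases.

\emph{The accretion region $0\le v\le v_1$.} The metric \eqref{vaidya} is the
flat metric, with time $v-r$, plus $(2m/r)\,dv^2$. As $m\ge0$, the geodesic is
causal for the flat metric, and it converges if $v-r$ stays bounded. This is
automatic to the future. To the past it can fail only if $r\to\infty$. With
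$E=f\dot v-\dot r$, the geodesic equations give
\beq\label{geo}
\ddot v=-\tfrac12\,\partial_rf\,\dot v^2+\frac{J^2}{r^3},\qquad
\dot E=\tfrac12\,\partial_vf\,\dot v^2 ,
\eeq
where $f$, $\partial_rf$ and $\partial_vf$ are bounded. Toward the past, the
$J$ term only lowers $\dot v\ge0$. The integral of $\dot v$ is at most $v_1$,
so Gronwall's inequality bounds $\dot v$. The second equation then bounds $E$,
and hence $\dot r$. Thus $r$ stays bounded.

\emph{The FLRW region $t\ge t_i$.} Here $\dot t^2=\delta+P^2/a^2$ with $P$
constant, and the comoving speed is $P/a^2$. Both are bounded since $a\ge1/H$,
so the geodesic converges.

\emph{A block with a Killing coordinate $\tau$.} This covers the initial star,
the late parent, III$'$ and the rest of IV. The energy $E=e^{2\psi}f\dot\tau$
is conserved, and
\beq\label{radial}
\dot r^2=e^{-2\psi}E^2-f\,\Big(\delta+\frac{J^2}{r^2}\Big).
\eeq
We have $\psi\ge0$, and $-f\le Cr^2$ for a constant $C$. So $|\dot r|$ grows at
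most linearly with $r$, and $r$ has a finite limit. If $J\ne0$ this limit is
positive, because $f\to1$ at the center. The angles therefore converge too. If
$f\ne0$ at the limiting radius, then $\dot\tau$ is bounded and we are done.

Suppose instead that the limit is a horizon radius, near which $\psi=0$. If
$E\neq0$, then $|\dot r|\to|E|$, and one of the two quantities
\[
\dot\tau\pm\dot r_*=\frac{E\pm\dot r}f=\frac{\delta+J^2/r^2}{E\mp\dot r}
\]
stays bounded. The geodesic thus ends on a horizon of its block, at a finite
value of the null coordinate that is regular there. All these horizons belong
to the manifold, except those at $v=-\infty$, which cannot be reached within
$v\ge v_1$. If $E=0$, then $\tau$ is constant. An approach to $r_+$ would give
$v=\tau+r_*\to-\infty$, which is again excluded. An approach to $r_-$ takes
infinite affine parameter, since \eqref{triple} and \eqref{radial} give
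$|\dot r|=O(|r-r_-|^{3/2})$.

\emph{A horizon generator.} At $r_-$ we have $f'=0$, so the Killing parameter
is affine and stays bounded. At $r_+$, equation \eqref{geo} shows that $\dot v$
decreases to the future, while $v\ge v_1$ bounds the past.

This proves completeness, and with it properties 1, 3 and 4.

For property 2, consider a freely falling observer who crosses $V=0$, from II
or from III. Such an observer has $E\ne0$, and $\bar v$ or $u$ stays finite. By
\eqref{triple}, $v\sim2r_*\sim1/[k(r-r_-)^2]$. Ingoing radiation is therefore
blueshifted by the factor
\beq\label{blue}
\dot v\sim\frac{2|E|}{|f|}\sim2|E|\sqrt k\;v^{3/2}.
\eeq
An inner horizon of surface gravity $\kappa>0$ would give $e^{\kappa v}$
instead. A test flux of luminosity $L(v)$ has measured density
$L\dot v^2/4\pi r^2$, which is bounded whenever $L=O(v^{-3})$. For a Price tail
\cite{Price}, with $L=O(v^{-8})$, it tends to zero. This is the mechanism of
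\cite{InnerExtremal}, operating at the horizon that leads to the new universe.

\section{Bounds on the mass and on the rate of inflation}
\label{sec:bounds}

We now prove that \eqref{main} is necessary, as a special case of bounds valid
for any surface gravity. Consider any smooth, static, asymptotically flat
metric \eqref{vaidya} of mass $M$ that obeys the DEC. Let $f$ change from
positive to negative at $r_-$, and put $\kappa=-f'(r_-)/2\ge0$. Suppose that
this horizon leads to a Kantowski--Sachs region obeying the null energy
condition. We assume that $m$ and $\psi$ are smooth up to $r_-$, where $m$
joins smoothly to the parent's mass function. Suppose finally that the region
reaches a stage with $r$ increasing and $\rho=\rho_H$. We claim that
\beq\label{bounds}
M\ge r_-(1+\kappa r_-),\qquad 3H^2r_-^2\le1+2\kappa r_- ,
\eeq
and that both inequalities are strict if $\kappa=0$.

From $y=1-f-rf'$ we get $y(r_-)=1+2\kappa r_-$. The DEC makes $r^2y$
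nondecreasing in the parent, so
\[
2M=r_-+\int_{r_-}^\infty y\,dr\ \ge\ r_-+r_-\,y(r_-).
\]
This is the first bound.

For the second, let $T$ be proper time in the Kantowski--Sachs region. The
Raychaudhuri equation for radial light rays reads
\[
\frac{d}{dT}\Big(\frac1b\frac{dr}{dT}\Big)
=-\frac{4\pi r}{b}\,(\rho+p_\parallel)\le0 .
\]
Hence $r$ has been increasing ever since the horizon, and
\eqref{KS}--\eqref{KS3} apply. The density itself need not be monotonic, since
$b$ may contract. We therefore compare $A=8\pi\rho$ with $B=2m/r^3>0$.
\begin{itemize}
\item Where $A\ge B$, equation \eqref{KS2} gives $b'\ge0$. Then \eqref{KS3} and
the null energy condition give $A'\le0$.
\item Where $B\ge A$, equation \eqref{KS1} gives
$rB'=-8\pi p_\parallel-3B\le A-3B<0$.
\end{itemize}
It follows that $\max(A,B)$ never increases. Now $A=2m'/r^2+2F\psi'/r$, so at
the horizon $A=(1+2\kappa r_-)/r_-^2$, while $B=1/r_-^2$. Since $A=3H^2$ during
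inflation, the second bound follows.

If $\kappa=0$, the change of sign of $f$ forces $f''(r_-)=0$, and so
$y'(r_-)=0$. Then $r^2y$ is not constant, and the first bound is strict. Also
$A'=B'=-2/r_-^3$ at the horizon, so the second is strict. This proves
\eqref{bounds}, and for $\kappa=0$ it gives \eqref{main}.

The bounds are also sharp for the core used in \cite{LeClair}, which is pure
vacuum energy out to its horizon, so that $\kappa=H=1/r_-$. In that case the
DEC requires $M\ge2/H$, four times the value $1/(2H)$ assumed there.

Conversely, given $M>2/H$, take $y=\min\{3H^2r^2,\ 3H^2r_1^4/r^2\}$ with
$r_1>1/H$. Its mass is $2H^2r_1^3$, so after rounding the corner we can adjust
$r_1$ to obtain the mass $M$. Form this black hole by \eqref{accretion}. Inside
the corner the late parent is a piece of de Sitter space. We attach the part of
de Sitter space that lies at and beyond $v=\infty$, as in \cite{FMM}.

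The attached part is an entire flat inflationary universe, $a=e^{Ht}$, whose
past boundary is the Cauchy horizon. The extended spacetime also contains the
expanding half of closed de Sitter space, $a=H^{-1}\cosh Ht$, if its initial
slice is placed at $v>v_1$. In either slicing we may end inflation as in
\eqref{friedmann}, with the $1$ replaced by $0$ or $-1$. In the closed case we
require a history that expands forever.

The proof of completeness is unchanged, with one exception. The generators of
the inner horizon and the geodesics with $E=0$ now pass through a regular
bifurcation sphere of de Sitter space. We thus obtain flat and closed universes
with any $N$, obeying the DEC and free of singularities. The price is an
exponential blueshift $e^{Hv}$.

\section{Concluding Remarks}

In classical general relativity, one black hole of any mass can give rise to
inflation followed by a hot big bang, with no singularity and no violation of
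the DEC. With a degenerate inner horizon, the only restrictions in our class
are those in \eqref{main}. The parent in our construction is the same for every
$N$. Therefore no formula for $N$ in terms of the black hole, including the
estimate $N\approx74$, can follow from Einstein's equations, the DEC and
completeness alone. Predicting $N$ requires a law for the decay of the vacuum
energy.

The result has limits. The new universe lies beyond a Cauchy horizon, so the
parent's initial data allow it but do not determine it. Some such feature is
unavoidable. An inflating region contains past-trapped spheres, and Penrose's
theorem then forbids a noncompact Cauchy surface in a complete spacetime
obeying the null energy condition. In addition, our source is an effective
fluid, and both the degeneracy of the horizon and the value \eqref{eta} are
tuned. We make no prediction for the spectrum of fluctuations.

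Finally, \eqref{blue} removes the classical exponential blueshift, but it is
not a proof of nonlinear stability. We have not included Hawking radiation, and
quantum fields can destabilize degenerate inner horizons \cite{McMaken}.
Whether the inflating region survives their back-reaction is not settled here.

\end{document}
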